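# The Erdős–Hajnal–Rado polarized partition problem at ℵ_{ω₁}

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1965 Erdős, Hajnal and Rado asked whether GCH implies that every 2-colouring of $\aleph_{\omega_1+1}\times\aleph_{\omega_1}$ has a monochromatic rectangle with both sides of size $\aleph_{\omega_1}$. We show that it does not. The relation fails in $L$, and indeed whenever $0^\sharp$ does not exist. We also show that the relation is consistent with GCH, relative to $\aleph_1$ measurable cardinals. In $L$ we decide the corresponding relation at every singular cardinal.

## 1. The problem and the results

The relation $\binom{\mu^+}{\mu}\to\binom{\mu}{\mu}_\chi$ says that every $c:\mu^+\times\mu\to\chi$ is constant on some $A\times B$ with $|A|=|B|=\mu$. We call first coordinates *rows* and second coordinates *columns*. Problem 11 of Erdős, Hajnal and Rado [EHR, p. 183] asks whether GCH implies
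$$\binom{\aleph_{\omega_1+1}}{\aleph_{\omega_1}}\to\binom{\aleph_{\omega_1}}{\aleph_{\omega_1}}_2. \tag{P}$$

**Previous results.** Let $\mu$ be a singular strong limit cardinal.

* The 2-colour relation holds if $\operatorname{cf}\mu=\omega$. If $2^\mu=\mu^+$, the stronger relation demanding $|A|=\mu^+$ fails. Both results go back to [EHR].
* Shelah [Sh] proved the relation for all $\chi<\operatorname{cf}\mu$ when $2^\mu>\mu^+$, and also when $\mu$ is a limit of measurable cardinals. Under the first hypothesis, Garti and Villaveces [GV] obtained $A$ of any prescribed order type below $\mu^+$.
* Foreman observed that the relation survives collapsing $2^\mu$ to $\mu^+$ (see [Sh]). For $\mu=\aleph_{\omega_1}$, GCH still fails below $\mu$ in the resulting models, by Silver's theorem. Shelah reports in [Sh] that attempts to bring the measurable case down to $\aleph_{\omega_1}$ had not succeeded.

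To my knowledge, neither (P) nor its negation was known to be consistent with GCH, and no failure of the 2-colour relation was known at any singular strong limit cardinal.

**New results.**

**Theorem A.** *Suppose $0^\sharp$ does not exist. Let $\mu$ be a singular cardinal whose cofinality is $\omega_1$, or is uncountable and not weakly compact in $L$. Then some $c:\mu^+\times\mu\to\omega$ takes every value on every rectangle $A\times B$ with $|A|=|B|=\mu$.*

**Theorem B.** *If ZFC is consistent with the existence of $\aleph_1$ measurable cardinals, then ZFC + GCH is consistent with (P), even with $\aleph_0$ colours.*

**Theorem C.** *Assume $V=L$, and let $\mu$ be singular. Then $\binom{\mu^+}{\mu}\to\binom{\mu}{\mu}_2$ if and only if $\operatorname{cf}\mu$ is $\omega$ or is weakly compact.*

Thus Problem 11 has a negative answer, with no large cardinal assumption. Relative to measurable cardinals, (P) is independent of ZFC + GCH. Some large cardinal assumption is necessary for this, since (P) implies that $0^\sharp$ exists. We do not determine the exact consistency strength.

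**Method.** The key idea comes from Shelah and Stanley [SS], building on Donder, Jensen and Stanley [DJS]. In $L$, collapsing hulls gives a scale that projects the square sequence at $\mu^+$ to the square sequences below $\mu$. The covering lemma makes this system usable in $V$. We also use their comparison of the hull of $\eta$ with the hull of $\eta+1$ [SS, §§4–5].

We need projections that preserve entire minimal walks in the sense of Todorcevic [T]. We therefore rebuild the system with a Silver machine in §§2–3. In §4 we show that, on any small set of rows, almost every column can imitate a walk from a point above those rows. This yields the colouring in §5. The positive relations are proved in §6.

## 2. Hulls and scales

A *machine* is a sequence $(h_n)_{n<\omega}$ of finitary partial functions on the ordinals, uniformly definable in $L$. Let $M_\lambda$ be the partial algebra on $\lambda$ in which $h_n(\vec x)$ counts as defined only if it is below $\lambda$. Subalgebras of $M_\lambda$ are called *$\lambda$-closed*, and $M_\lambda[Y]$ is the subalgebra generated by $Y$. "Enumeration" always means increasing enumeration.

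**Fact 2.1 (Silver).** *There is a machine that includes the successor function and has the following properties.*

* **(M1)** *The enumeration $\pi:\bar\lambda\to X$ of a $\lambda$-closed set is an isomorphism of $M_{\bar\lambda}$ onto the subalgebra $X$.*
* **(M2)** *For each $\lambda$ there is a finite $q_\lambda\subseteq\lambda$ such that $X\cup\{\lambda\}$ is $(\lambda+1)$-closed whenever $X\supseteq q_\lambda$ is $\lambda$-closed.*
* **(M3)** *For each finitary partial function $F\in L$ on ordinals, there are arbitrarily large $\lambda$ and finite $p\subseteq\lambda$ such that every $\lambda$-closed $X\supseteq p$ is closed under $F$.*

A proof is given in the Appendix; compare [D, Chapter IX].

If $X$ is $\lambda$-closed and $\lambda'\le\lambda$, then $X\cap\lambda'$ is $\lambda'$-closed. So $Y\subseteq X\cap\lambda'$ implies $M_{\lambda'}[Y]\subseteq X$. By (M1), the collapse of $X$ sends this hull to the corresponding hull in $M_{\operatorname{otp}(X\cap\lambda')}$. We use these facts freely.

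Well-order finite sets of ordinals by putting $p<^*q$ if $\max(p\triangle q)\in q$. For an infinite ordinal $\eta$, let
$$D_\eta=\{\alpha\ge\eta: M_\alpha[\eta\cup p]=\alpha\text{ for some finite }p\subseteq\alpha\}.$$
For $\alpha\in D_\eta$, let $p^\eta_\alpha$ be the $<^*$-least such $p$. It is disjoint from $\eta$. For $\zeta\le\eta$ put
$$H^\eta_\alpha(\zeta)=M_\alpha[\zeta\cup p^\eta_\alpha],\qquad f^\eta_\alpha(\zeta)=\operatorname{otp}H^\eta_\alpha(\zeta).$$

**Lemma 2.2.** *$D_\eta$ is an unbounded subset of $(\eta^+)^L$. If $\beta\ge\eta$ and $\beta+1\in D_\eta$, then $\beta\in D_\eta$.*

*Proof.* Members of $D_\eta$ have the same $L$-cardinality as $\eta$. Given $\eta\le\beta<(\eta^+)^L$, apply (M3) to a constructible surjection $\eta\to\beta$. We get a hull $M_\lambda[\eta\cup p]\supseteq\beta$, and its order type lies in $D_\eta$ by (M1).

If $p$ generates $\beta+1$ over $\eta$, then $(p\cap\beta)\cup q_\beta$ generates $\beta$ over $\eta$, by (M2). ∎

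**Lemma 2.3.** *Let $\alpha\in D_\eta$, $p=p^\eta_\alpha$, $\omega\le\zeta\le\eta$ and $\zeta\cup p\subseteq\lambda\le\alpha$. Let $\pi:\beta\to M_\lambda[\zeta\cup p]$ be the enumeration. Then $\beta\in D_\zeta$ and $\pi[p^\zeta_\beta]=p$.*

*Proof.* By (M1), $\pi^{-1}[p]$ generates $\beta$ over $\zeta$. If some $q<^*\pi^{-1}[p]$ did too, then $p\subseteq M_\alpha[\eta\cup\pi[q]]$. So $\pi[q]<^*p$ would generate $\alpha$ over $\eta$, a contradiction. ∎

In particular the scale is tree-like. For infinite $\kappa\le\eta$,
$$z=f^\eta_\alpha(\kappa)\quad\Longrightarrow\quad z\in D_\kappa\ \text{ and }\ f^\kappa_z(\zeta)=f^\eta_\alpha(\zeta)\text{ for all }\zeta\le\kappa. \tag{1}$$

**Lemma 2.4.** *If $\omega\le\zeta<\eta$ and $\zeta\notin H^\eta_\alpha(\zeta)$, then $f^\eta_\alpha(\zeta)<f^\eta_\alpha(\zeta+1)$.*

*Proof.* Otherwise the two hulls have the same order type $\beta$. Let $\pi_0$ and $\pi_1$ enumerate the smaller and the larger hull. Put $\sigma=\pi_1^{-1}\pi_0:\beta\to\beta$, $p=p^\zeta_\beta$ and $q=p^{\zeta+1}_\beta$. By Lemma 2.3, $\sigma[p]=q$. The range of $\sigma$ is $M_\beta[\zeta\cup q]$, and it omits $\zeta$.

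Since $p$ generates $\beta$ over $\zeta+1$, we have $q\le^*p$. Since $\sigma$ induces an increasing self-map of the well-order $([\beta]^{<\omega},<^*)$, we have $p\le^*\sigma[p]=q$. So $p=q$, and the range of $\sigma$ is all of $\beta$. But $\zeta<\beta$, a contradiction. ∎

## 3. Squares and walks

Consider terms built from the symbols $h_n$, variables $v_0,v_1,\dots$, and constants for ordinals. Let $T_\eta$ be the set of terms whose constants are below $\eta$. Well-order the terms $t$ first by the least $\eta$ with $t\in T_\eta$, then by length, and then lexicographically. Each $T_\eta$ is an initial segment, and every term comes after its proper subterms.

Let $\alpha\in D_\eta$ be a limit ordinal greater than $\eta$, and let $p=p^\eta_\alpha$. Evaluate the terms of $T_\eta$ in $M_\alpha$, reading $v_k$ as the $k$th element of $p$. Some terms may have no value, but every element of $\alpha$ is the value of a term.

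Let $\lambda_0<\alpha$ be the least ordinal including $\eta\cup p$. A term is a *record* if it has a value that is at least $\lambda_0$ and exceeds the values of all earlier terms. List the records in order as $t_i$ for $i<o(\alpha)$, with values $r_i$. These values increase and are cofinal in $\alpha$, so $o(\alpha)$ is a limit ordinal. Put
$$\lambda_i=\sup_{k<i}(r_k+1)\quad(0<i\le o(\alpha)),\qquad \alpha[i]=\operatorname{otp}M_{\lambda_i}[\eta\cup p]\quad(i<o(\alpha)).$$
The dependence on $\eta$ will be clear from the context.

**Lemma 3.1.**

1. *The sequence $\langle\alpha[i]:i<o(\alpha)\rangle$ is strictly increasing and cofinal in $D_\eta\cap\alpha$.*
2. *If $i<o(\alpha)$ is a limit and $\beta=\alpha[i]$, then $\beta$ is a limit ordinal greater than $\eta$, $o(\beta)=i$, and $\beta[k]=\alpha[k]$ for $k<i$.*
3. *Suppose $p\ne\emptyset$, $\omega\le\zeta\le\eta$, $0<i\le o(\alpha)$, and $t_k\in T_\zeta$ for all $k<i$. Then $\beta=f^\eta_\alpha(\zeta)$ is a limit ordinal greater than $\zeta$. Computed in $D_\zeta$, we have $\beta[k]=f^\eta_{\alpha[k]}(\zeta)$ for $k<i$. If $i=o(\alpha)$, then $o(\beta)=i$.*

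*Proof.* For part 1, Lemma 2.3 gives $\alpha[i]\in D_\eta$. The sets $X_i=M_{\lambda_i}[\eta\cup p]$ increase with union $\alpha$, and $X_i\subseteq r_i\in X_{i+1}$. So their order types strictly increase. If $\beta\in D_\eta\cap\alpha$, then some $X_i$ includes $\{\beta\}\cup p^\eta_\beta$. It then includes $\beta+1$, so $\alpha[i]>\beta$.

We prove parts 2 and 3 together. In part 2 put $\zeta=\eta$ and $\lambda=\lambda_i$. In part 3 put $\lambda=\alpha$. Let $\pi:\beta\to M_\lambda[\zeta\cup p]$ be the enumeration. Since $\lambda$ is a limit, the hull is closed under successor, so $\beta$ is a limit.

Suppose a term $t$ is equal to or precedes some $t_k$ with $k<i$. If $t$ has a value in $M_\alpha$, then all its subterms have values at most $r_k<\lambda$. So $t$ evaluates in the same way in $M_\lambda$ as in $M_\alpha$. In particular $r_0$ is in the hull, and $\beta>\zeta$.

By (M1) and Lemma 2.3, $\pi$ carries the evaluation of $t$ in $M_\beta$ at $p^\zeta_\beta$ to its evaluation in $M_\lambda$ at $p$. Moreover, $\pi^{-1}[\lambda_0]$ is the least ordinal including $\zeta\cup p^\zeta_\beta$. Here we use that $p\neq\emptyset$ or $\zeta=\eta$.

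It follows that the first $i$ records of $\beta$ are the $t_k$, with values $\pi^{-1}(r_k)$. Thus, for $k\le i$, the ordinal "$\lambda_k$" computed for $\beta$ is $\pi^{-1}[\lambda_k]$. Hence, for $k<i$,
$$\beta[k]=\operatorname{otp}M_{\lambda_k}[\zeta\cup p]=f^\eta_{\alpha[k]}(\zeta).$$
The last equality follows from Lemma 2.3 applied to $X_k$. Finally, if $\lambda=\lambda_i$, these $i$ record values are cofinal in $\beta$, so $o(\beta)=i$. ∎

For a successor ordinal $\alpha>\eta$ in $D_\eta$, put $o(\alpha)=1$ and $\alpha[0]=\alpha-1$. This lies in $D_\eta$ by Lemma 2.2.

We record walks in the free abelian group with generators $e_i$ indexed by ordinals. For $\alpha\le\delta$ in $D_\eta$, define $W^\eta(\alpha,\alpha)=0$ and, when $\alpha<\delta$,
$$W^\eta(\alpha,\delta)=e_i+W^\eta(\alpha,\delta[i]),\qquad i\text{ least with }\delta[i]\ge\alpha.$$
For fixed $\delta$, the finite sequence of indices used determines $\alpha$. Hence $W^\eta(\cdot,\delta)$ is **finite-to-one**.

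**Lemma 3.2.** *Let $\gamma\le\delta$ be in $D_\eta$, with $\gamma$ a limit ordinal greater than $\eta$. Then $W^\eta(\alpha,\delta)-W^\eta(\alpha,\gamma)$ is constant on a final segment of $D_\eta\cap\gamma$.*

*Proof.* Induct on $\delta$, the case $\delta=\gamma$ being trivial. Let $i$ be least with $\delta[i]\ge\gamma$.

If $i$ is a limit, Lemma 3.1(1,2) gives $\delta[i]=\gamma$, and the difference is $0$ for all $\alpha<\gamma$. Otherwise $W^\eta(\alpha,\delta)=e_i+W^\eta(\alpha,\delta[i])$ for all large $\alpha\in D_\eta\cap\gamma$, and the induction hypothesis applies. ∎

## 4. Columns that imitate walks

In this section and the next, $0^\sharp$ does not exist, and $\mu$ is a singular cardinal of cofinality $\theta>\omega$. By Jensen's covering lemma [D], $\mu$ is singular in $L$ and $(\mu^+)^L=\mu^+$.

We omit the index $\mu$ and write $D,p_\alpha,H_\alpha,f_\alpha,W$. "For large $\zeta$" means for all sufficiently large ordinals $\zeta<\mu$. Fewer than $\theta$ such statements can be satisfied simultaneously.

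Each term of $T_\mu$ has fewer than $\mu$ predecessors. So for $\eta\le\mu$, the function $W^\eta$ takes values in $G=\bigoplus_{i<\mu}\mathbb Ze_i$.

Fix $\alpha_*\in D$ above $\sup M_{\mu^+}[\mu]+1$. Then $p_\alpha\ne\emptyset$ for all $\alpha\ge\alpha_*$ in $D$.

**Lemma 4.1.**

1. *If $\alpha<\gamma$ are in $D$, then for large $\zeta$ we have $H_\alpha(\zeta)\cup\{\alpha\}\subseteq H_\gamma(\zeta)$, and hence $f_\alpha(\zeta)<f_\gamma(\zeta)$.*
2. *If also $\alpha\ge\alpha_*$, then $W^\zeta(f_\alpha(\zeta),f_\gamma(\zeta))=W(\alpha,\gamma)$ for large $\zeta$.*
3. *Let $\gamma\ge\alpha_*$ be a limit ordinal in $D$, and let $x$ be a cofinal subset of $D\cap\gamma$ with $|x|<\theta$. For large $\zeta$, the ordinal $f_\gamma(\zeta)$ is a limit greater than $\zeta$, the set $\{f_\alpha(\zeta):\alpha\in x\}$ is cofinal in $D_\zeta\cap f_\gamma(\zeta)$, and $H_\gamma(\zeta)\cap\mu\subseteq\bigcup_{\alpha\in x}H_\alpha(\zeta)$.*

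*Proof.* For part 1, take $\zeta$ so large that $\{\alpha\}\cup p_\alpha\subseteq H_\gamma(\zeta)$.

For part 2, let $i$ be least with $\gamma[i]\ge\alpha$. By induction on $\gamma$, it suffices to show that for large $\zeta$ the projected walk starts with index $i$ and steps to $f_{\gamma[i]}(\zeta)$.

Suppose $\gamma=\beta+1$. For large $\zeta$, the set $H_\beta(\zeta)$ includes $q_\beta\cup(p_\gamma\cap\beta)$. By (M2) and part 1, $H_\gamma(\zeta)=H_\beta(\zeta)\cup\{\beta\}$. So $f_\gamma(\zeta)=f_\beta(\zeta)+1$, as required.

Suppose $\gamma$ is a limit. For large $\zeta$, Lemma 3.1(3) gives $f_\gamma(\zeta)[k]=f_{\gamma[k]}(\zeta)$ for all $k\le i$. This suffices if $\gamma[i]=\alpha$. Otherwise $i$ is not a limit, by Lemma 3.1(1,2). Then apply part 1 to $\alpha<\gamma[i]$ and, if $i>0$, to $\gamma[i-1]<\alpha$.

For part 3, choose a cofinal $K\subseteq o(\gamma)$ with $|K|<\theta$. For large $\zeta$, the records $t_k$ of $\gamma$ with $k\in K$ lie in $T_\zeta$, and hence so do all its records. By Lemma 3.1, $f_\gamma(\zeta)$ is then a limit greater than $\zeta$, and the ordinals $f_{\gamma[k]}(\zeta)$ for $k\in K$ are cofinal in $D_\zeta\cap f_\gamma(\zeta)$.

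Any $z\in H_\gamma(\zeta)\cap\mu$ lies in $M_{\lambda_k}[\zeta\cup p_\gamma]$ for some $k\in K$. The collapse of $M_{\lambda_k}[\mu\cup p_\gamma]$ fixes $z$, so $z\in H_{\gamma[k]}(\zeta)$ by Lemma 2.3. To finish, apply part 1 to all pairs from $x\cup\{\gamma[k]:k\in K\}\cup\{\gamma\}$. ∎

Say that $\alpha\in D$ *captures* a finitary partial function $F$ on $\mu$ if $H_\alpha(\zeta)$ is closed under $F$ for large $\zeta$.

**Lemma 4.2.** *Each such $F\in L$ is captured by all sufficiently large $\alpha\in D$.*

*Proof.* Take $\lambda\ge\mu$ and $p$ from (M3). Let $\pi:\beta\to M_\lambda[\mu\cup p]$ be the enumeration, so $\beta<\mu^+$. If $\alpha\ge\beta$ and $\pi^{-1}[p]\subseteq H_\alpha(\zeta)$, then $\pi[H_\alpha(\zeta)\cap\beta]$ is $\lambda$-closed and includes $p$. It is therefore closed under $F$, and it agrees with $H_\alpha(\zeta)$ below $\mu$. ∎

**Proposition 4.3.** *There are an unbounded $R\subseteq D$ and functions $w_\xi:R\to G$, for $\xi<\mu$, with the following property. For every $x\subseteq R$ with $|x|<\theta$, there is a set $E(x)$ of size less than $\mu$ such that*
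$$w_\xi(\alpha_n)-W(\alpha_n,\delta)\quad\text{is eventually constant in }n$$
*whenever $\xi\in\mu\setminus E(x)$, $\alpha_0<\alpha_1<\cdots$ lie in $x$, and $\delta\in D$ is above all the $\alpha_n$.*

*Proof.* **The rows.** Fix the following constructible partial functions on $\mu$. Here $\kappa$ ranges over the infinite ordinals below $\mu$, and $z$ ranges over $D_\kappa$.

* A cofinal map $g$ into $\mu$ from an ordinal below $\mu$.
* Functions $F,F'$ such that $F(\kappa,z,\cdot):\kappa\to z$ is a bijection with inverse $F'(\kappa,z,\cdot)$.
* The function sending $(\kappa,z,k)$ to the $k$th element of $p^\kappa_z$.

Using Lemma 4.2, recursively choose an unbounded $R\subseteq D\setminus\alpha_*$ such that each $\alpha\in R$ captures these functions, and also captures $f_\beta\restriction\mu$ for every $\beta\in R\cap\alpha$.

**Definition of $w_\xi(\alpha)$.** Let $\eta$ be least with $\xi\in H_\alpha(\eta+1)$, and let $\kappa=\min(H_\alpha(\eta)\setminus\eta)$. Unless $\omega\le\eta<\kappa<\mu$, put $w_\xi(\alpha)=0$.

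Otherwise let $S=D_\kappa\cap H_\alpha(\eta)$. Define $u$ on $S$ by recursion. Put $u^-(z)=\sup\{u(z'):z'\in S\cap z\}$ and
$$u(z)=\begin{cases}u^-(z)&\text{if }f^\kappa_z(\eta)\le u^-(z),\\ \sup\{f^\kappa_{z'}(\eta+1):z'\in S,\ z'\le z\}&\text{otherwise.}\end{cases}$$
Call the second case an *update*. The function $u$ is nondecreasing, and $u(z)\ge f^\kappa_z(\eta)$. The value $u(z)$ depends only on $\eta$, $\kappa$ and $S\cap(z+1)$.

In $L$, the set $S$ and each ordinal $f^\kappa_z(\eta+1)$ have size at most $|\eta|$. So by Lemma 2.2 there is a least $\tau\in D_\eta$ with $\tau\ge\sup u[S]$. Put
$$w_\xi(\alpha)=W^\eta(f_\alpha(\eta),\tau)$$
if $f_\alpha(\eta)\le\tau$, and $w_\xi(\alpha)=0$ otherwise.

**The exceptional set.** Fix $x$. To each increasing $\omega$-sequence from $x$, associate the least $\gamma\in D$ above it. By Lemma 2.2, $\gamma$ is a limit ordinal, and the sequence is cofinal in $D\cap\gamma$. The set $\Gamma$ of these ordinals has size less than $\theta$, since each is determined by an initial segment of $x$.

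Choose an infinite $\nu<\mu$, with $\nu\ge\operatorname{dom}g$, such that all of the following hold for every $\zeta\in[\nu,\mu)$:

* Lemma 4.1(1,2), for all pairs from $x\cup\Gamma$.
* Lemma 4.1(3), for each $\gamma\in\Gamma$ and the set $x\cap\gamma$.
* For $\alpha\in x$, the hull $H_\alpha(\zeta)$ is closed under the fixed functions, and under $f_\beta\restriction\mu$ for all $\beta\in x\cap\alpha$.

Put $E(x)=\bigcup_{\alpha\in x}H_\alpha(\nu)$.

Now let $\xi$, $(\alpha_n)$ and $\delta$ be as in the statement, and let $\gamma\in\Gamma$ be the associated ordinal. Since the $\alpha_n$ are cofinal in $x\cap\gamma$, Lemma 4.1(3) holds for $\zeta\in[\nu,\mu)$ with any tail of $(\alpha_n)$ in place of $x\cap\gamma$. Write $\eta_n,\kappa_n,S_n,\tau_n$ for the objects in the definition of $w_\xi(\alpha_n)$.

**Step 1: $\eta_n$ and $\kappa_n$ stabilize.** Since $\xi\notin E(x)$, we have $\eta_n\ge\nu$. Minimality of $\eta_n$ and the finite character of hulls give $\xi\notin H_{\alpha_n}(\eta_n)$. Hence $\eta_n\notin H_{\alpha_n}(\eta_n)$.

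The hulls increase with $n$, so $\eta_n$ is nonincreasing. Dropping finitely many terms, assume $\eta_n=\eta$ for all $n$. Write $H_n=H_{\alpha_n}(\eta)$. Then $\kappa_n$ is nonincreasing too, so assume $\kappa_n=\kappa$. Since $H_n\supseteq\operatorname{ran}g$,
$$\eta<\kappa<\mu\qquad\text{and}\qquad H_n\cap\kappa=\eta.$$

Put $\bar\gamma=f_\gamma(\eta)$. Lemma 4.1(3) gives $\eta\notin H_\gamma(\eta)$, so $\bar\gamma<f_\gamma(\eta+1)$ by Lemma 2.4. Also $\bar\gamma\in D_{\eta+1}$, because $\eta<\bar\gamma\in D_\eta$. Applying Lemma 4.1(3) at $\zeta=\eta+1$, we obtain $n^*$ with
$$f_{\alpha_{n^*}}(\eta+1)\ge\bar\gamma. \tag{2}$$

**Step 2: $S_n$ is an initial segment of $S_{n+1}$.** For $z\in S_n$, closure under $F$ and $F'$ gives
$$H_n\cap z=\{F(\kappa,z,i):i<\eta\}=H_{n+1}\cap z.$$
This proves the claim. Consequently the functions $u$ computed for the different $n$ are restrictions of one function $u$ on $S_\infty=\bigcup_nS_n$.

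**Step 3: $\tau_n$ stabilizes at some $\tau\ge\bar\gamma$.** If $z\in S_n$, then $p^\kappa_z\subseteq H_n$, so $H^\kappa_z(\eta)\subseteq H_n$. Thus
$$f^\kappa_z(\eta)<\bar\gamma\qquad\text{for all }z\in S_\infty. \tag{3}$$
Put $z_n=f_{\alpha_n}(\kappa)$. Since $H_{n+1}$ contains $\kappa$ and is closed under $f_{\alpha_n}\restriction\mu$, we have $z_n\in S_{n+1}$. By (1) and (2), $f^\kappa_{z_{n^*}}(\eta+1)\ge\bar\gamma$.

An update at or after $z_{n^*}$ therefore raises $u$ to at least $\bar\gamma$. By (3), no further update can follow it. Hence $u$ attains its maximum on $S_\infty$, and $\tau_n$ is eventually equal to some $\tau$.

For every $n$, (1) gives
$$\tau\ge u(z_n)\ge f^\kappa_{z_n}(\eta)=f_{\alpha_n}(\eta).$$
The ordinals $f_{\alpha_n}(\eta)$ strictly increase and are cofinal in $D_\eta\cap\bar\gamma$. So $\tau\ge\bar\gamma$.

**Step 4: conclusion.** By Lemmas 3.2 and 4.1(2), there is a fixed $s\in G$ such that, for all large $n$,
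$$w_\xi(\alpha_n)=W^\eta(f_{\alpha_n}(\eta),\tau)=s+W^\eta(f_{\alpha_n}(\eta),\bar\gamma)=s+W(\alpha_n,\gamma).$$
By Lemma 3.2 again, $W(\alpha_n,\gamma)-W(\alpha_n,\delta)$ is eventually constant. ∎

## 5. Proof of Theorem A

Fix $\phi:\mathbb R/\mathbb Z\to\omega$ such that every fibre of $\phi$ contains an open arc. The next lemma collects known results.

**Lemma 5.1.** *Let $\theta=\omega_1$, or let $\theta$ be regular, uncountable and not weakly compact in $L$. There is $d:\theta\times\theta\to\omega$ with the following property. Suppose $\mathcal A$ is a family of $\theta$ pairwise disjoint nonempty finite subsets of $\theta$, the set $J\subseteq\theta$ is unbounded, and $v<\omega$. Then there are $a\in\mathcal A$ and $j\in J$ with $\max a<j$ and $d[a\times\{j\}]=\{v\}$.*

*Proof.* We may assume that all members of $\mathcal A$ have the same size $k$.

If $\theta>\omega_1$, then $\square(\theta)$ holds, by results of Jensen and Todorcevic [T]. By Rinot [R] (see also [RZ]), this implies $\mathrm{Pr}_1(\theta,\theta,\omega,\omega)$. That is, there is $d$ such that, for every colour $v$, every family as above has members $a,b$ with $\max a<\min b$ and $d[a\times b]=\{v\}$. Apply this to $\theta$ pairwise disjoint sets of the form $a\cup\{j\}$, with $a\in\mathcal A$ and $\max a<j\in J$.

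For $\theta=\omega_1$, the result is Moore's [M], and we recall its derivation. His oscillation theorem gives a function $\operatorname{osc}:[\omega_1]^2\to\omega$ with this property: for all such $\mathcal A,J$ and all $N<\omega$, there are $a\in\mathcal A$ and $j_0,\dots,j_N\in J$ above $a$ such that
$$\operatorname{osc}(i,j_m)=\operatorname{osc}(i,j_0)+m\qquad(i\in a,\ m\le N).$$
Choose reals $y_i$, for $i<\omega_1$, that together with $1$ are linearly independent over $\mathbb Q$. For $i<j$ put $d(i,j)=\phi(\operatorname{osc}(i,j)\,y_i)$.

Let $U\subseteq\phi^{-1}\{v\}$ be an open arc. By Kronecker's theorem and compactness, each $a\in\mathcal A$ has an $N_a$ such that the translates $U^k-m(y_i)_{i\in a}$, for $m\le N_a$, cover $(\mathbb R/\mathbb Z)^k$. Thin out $\mathcal A$ so that $N_a$ is constant, and apply the oscillation theorem. ∎

Relabel the colours of $d$ so that it takes values in the countable group $\mathbb Q/\mathbb Z$. Fix an increasing sequence $\langle\mu_j:j<\theta\rangle$ of infinite cardinals cofinal in $\mu$. For $i<\mu$, let $\iota(i)$ be the least $j$ with $i<\mu_j$.

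Define homomorphisms $\psi_j:G\to\mathbb Q/\mathbb Z$ by $\psi_j(e_i)=d(\iota(i),j)$. Since $R$ has order type $\mu^+$, it suffices to colour $R\times\mu$. Put
$$c(\alpha,\xi)=\phi\big(\psi_{\iota(\xi)}(w_\xi(\alpha))\big).$$

Suppose that $c$ omits the colour $n$ on $A\times B$, where $A$ has order type $\mu$ and $|B|=\mu$. Fix $\delta\in D$ above $A$. Fix $N\ge1$ such that $\phi^{-1}\{n\}$ meets every coset of $\frac1N\mathbb Z/\mathbb Z$.

**Choosing rows.** The function $W(\cdot,\delta)$ is finite-to-one, and every final segment of $A$ has size $\mu$. So we can choose increasing $\alpha_k\in A$, for $k<\theta$, such that $W(\alpha_k,\delta)$ involves some $e_i$ with $i\ge\mu_k$.

Apply the homomorphism $e_i\mapsto e_{\iota(i)}$ to these walks. The resulting finite supports have unbounded maxima. By the $\Delta$-system lemma, after thinning and reindexing, the images have the form $s+s_k$, where:

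* $s$ is fixed;
* the supports $a_k\subseteq\theta$ of the $s_k$ are nonempty and pairwise disjoint;
* the coefficients of each $s_k$ are positive, with a fixed sum $m\ge1$.

Consequently, for each $j$ there is $b_j$, independent of $k$ and $v$, such that
$$d[a_k\times\{j\}]=\{v\}\quad\Longrightarrow\quad\psi_j(W(\alpha_k,\delta))=b_j+mv. \tag{4}$$

**Choosing columns.** For each $l<\theta$ of cofinality $\omega$, choose
$$\xi_l\in B\setminus E(\{\alpha_k:k<l\})\quad\text{with}\quad j_l:=\iota(\xi_l)\ge l.$$
For $v\in\{r/(mN):r<N\}$, put
$$K(l,v)=\{k<l:d[a_k\times\{j_l\}]=\{v\}\}.$$

At least one of these $N$ sets is bounded in $l$. Otherwise, take an increasing sequence $\langle k_t:t<\omega\rangle$ in their union that visits each of them infinitely often. By Proposition 4.3, $w_{\xi_l}(\alpha_{k_t})-W(\alpha_{k_t},\delta)$ is eventually constant. By (4), the values $\psi_{j_l}(w_{\xi_l}(\alpha_{k_t}))$ then include a whole coset of $\frac1N\mathbb Z/\mathbb Z$. So the colour $n$ occurs on $A\times B$, a contradiction.

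By Fodor's lemma, there are $v$, an ordinal $l^*<\theta$ and a stationary set $\Lambda$ such that $K(l,v)\subseteq l^*$ for all $l\in\Lambda$. Recursively choose increasing sequences $k(\varepsilon)$ and $l(\varepsilon)\in\Lambda$, for $\varepsilon<\theta$, such that
$$l^*\le k(\varepsilon)<l(\varepsilon),\qquad \min a_{k(\varepsilon)}>j_{l(\varepsilon')}\ \text{ for all }\varepsilon'<\varepsilon.$$

Lemma 5.1 gives $\varepsilon,\varepsilon'$ such that $\max a_{k(\varepsilon)}<j_{l(\varepsilon')}$ and $d$ is constantly $v$ on $a_{k(\varepsilon)}\times\{j_{l(\varepsilon')}\}$. Necessarily $\varepsilon\le\varepsilon'$, so $k(\varepsilon)<l(\varepsilon')$. Thus $k(\varepsilon)\in K(l(\varepsilon'),v)\subseteq l^*$, a contradiction. This proves Theorem A. ∎

## 6. Positive relations

Now let $\mu$ be any singular strong limit cardinal, with $\theta=\operatorname{cf}\mu\ge\omega$. Fix increasing regular cardinals $\mu_i$, for $i<\theta$, that are cofinal in $\mu$ and satisfy $\mu_0>2^\theta$.

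Given $c:\mu^+\times\mu\to\chi$ with $\chi<\theta$, let $[\alpha]_i$ be the set of rows that agree with $\alpha$ on all columns below $\mu_i$. For each $i$ there are fewer than $\mu$ such classes.

Suppose that, for each $j<\theta$, $\mathcal F_j$ is a $\mu_j^+$-complete filter on an ordinal below $\mu$, all of whose members have size at least $\mu_j$. Say that a row $\alpha$ *has colour $n$ at $j$* if $c(\alpha,\cdot)$ is constantly $n$ on a member of $\mathcal F_j$. The next lemma abstracts the last step of Shelah's argument for limits of measurables [Sh].

**Lemma 6.1.** *Suppose there are a colour $n$, a row $\delta$, and sets $A_i\subseteq[\delta]_i$ of size $\mu_i$ with the following property. For each $i<\theta$, there are unboundedly many $j$ at which all rows in $\{\delta\}\cup\bigcup_{i'\le i}A_{i'}$ have colour $n$. Then $c$ has a monochromatic rectangle with both sides of size $\mu$.*

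*Proof.* For each $i$, take such a $j\ge i$. Completeness of $\mathcal F_j$ gives a bounded set $B_i\subseteq\mu$, of size at least $\mu_i$, on which all these rows are constantly $n$. Choose an unbounded $I\subseteq\theta$ such that $B_i\subseteq\mu_{i'}$ whenever $i<i'$ are in $I$.

For $i,i'\in I$, the rectangle $A_{i'}\times B_i$ has colour $n$. If $i'\le i$, this holds by the choice of $B_i$. If $i'>i$, it holds because the rows of $A_{i'}$ agree with $\delta$ on $B_i$. Take the unions over $I$. ∎

### Weakly compact cofinality

**Proposition 6.2.** *If $\theta$ is $\omega$ or is weakly compact, then $\binom{\mu^+}{\mu}\to\binom{\mu}{\mu}_2$.*

*Proof.* Discard all classes $[\alpha]_i$ of size at most $\mu$. This removes at most $\mu$ rows. From each class of size $\mu^+$, choose $\mu$ remaining rows. The chosen rows form a set $Y$ of size $\mu$, and $|Y\cap[\alpha]_i|=\mu$ for all $\alpha\in Y$ and $i<\theta$.

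Write $Y$ as an increasing union of sets $Y_j$ with $|Y_j|\le\mu_j$. By the pigeonhole principle, there is a subset of $(2^{\mu_j})^+$ of size $\mu_j$ on which every row of $Y_j$ is constant. Let $\mathcal F_j$ be the principal filter it generates. Each $\alpha\in Y$ then has a colour $P_\alpha(j)$ at all large $j$.

There are at most $2^\theta$ partial functions $P_\alpha$. So for $\alpha\in Y$ and $i<\theta$, we can choose $A(\alpha,i)\subseteq Y\cap[\alpha]_i$ of size $\mu_i$ whose members all have the same function $P$. Pick $r(\alpha,i)\in A(\alpha,i)$. Let $Z\subseteq Y$ be nonempty, of size at most $\theta$, and closed under all the maps $r(\cdot,i)$.

By the hypothesis on $\theta$, there is a proper $\theta$-complete filter on $\theta$ that contains the cobounded sets and decides any prescribed family of $\theta$ sets. Hence we may fix one that, for each $\alpha\in Z$, contains $P_\alpha^{-1}\{n(\alpha)\}$ for some $n(\alpha)<2$.

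*Case 1: for all $\alpha\in Z$ and $i<\theta$, there are $\alpha'\in Z\cap[\alpha]_i$ and $i'\ge i$ with $n(r(\alpha',i'))=0$.* Choose $\delta\in Z$ with $n(\delta)=0$. For each $i$, apply the case hypothesis to $\delta$ and $i$, and take $A_i\subseteq A(\alpha',i')$ of size $\mu_i$.

*Case 2: this fails for some $\alpha$ and $i_0$.* Put $\delta=r(\alpha,i_0)\in Z\cap[\alpha]_{i_0}$. Then $n(\delta)=1$, and $n(r(\delta,i))=1$ for all $i\ge i_0$. Take $A_i\subseteq A(\delta,\max(i,i_0))$ of size $\mu_i$.

In either case, $\theta$-completeness gives the hypothesis of Lemma 6.1. ∎

Since $L$ satisfies GCH and "$0^\sharp$ does not exist", **Theorem C** follows from Theorem A and Proposition 6.2. ∎

### A model of GCH and (P)

For infinite cardinals $\sigma<\kappa$, let $\dagger(\kappa,\sigma)$ assert that there are a poset $Q$ and proper $\sigma^+$-complete filters $\mathcal F_q$ on $\kappa$, for $q\in Q$, such that:

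* decreasing sequences in $Q$ of length at most $\sigma$ have lower bounds;
* each $\mathcal F_q$ contains all complements of singletons, and $q'\le q$ implies $\mathcal F_{q'}\supseteq\mathcal F_q$;
* for every $q$ and every partition of $\kappa$ into at most $\sigma$ pieces, some piece lies in $\mathcal F_{q'}$ for some $q'\le q$.

**Proposition 6.3.** *Suppose that for each $j<\theta$ some $\kappa<\mu$ satisfies $\dagger(\kappa,\mu_j)$. Then $\binom{\mu^+}{\mu}\to\binom{\mu}{\mu}_\chi$ for all $\chi<\theta$.*

*Proof.* Let $Q_j$ be the witnessing posets. Preorder $Q^*=\prod_jQ_j$ by putting $q'\le q$ if $q'(j)\le q(j)$ for all large $j$.

Any $\mu_i$ dense open subsets of $Q^*$ have dense intersection. To see this, meet them one at a time, changing each new condition on a bounded set so that the sequence decreases at every coordinate $j\ge i$. At limit stages take coordinatewise lower bounds for $j\ge i$. Since $\theta<\mu_0$, it follows that any $\mu$ dense open sets have dense intersection. So $Q^*$ adds no $\mu$-sequences of ground-model sets, and it preserves $\mu^+$.

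Let $O_\alpha$ be the set of $q$ such that, for the filters $\mathcal F_{q(j)}$, the row $\alpha$ has a colour at all large $j$. This set is dense and open. A generic filter therefore assigns to each row a ground-model function $P_\alpha\in{}^\theta\chi$, well defined up to bounded change.

Work in the generic extension. There is one function $P$ that is assigned to a set $A^*$ of $\mu^+$ rows. There are at most $\mu$ classes, so we can choose $\delta\in A^*$ with $|A^*\cap[\delta]_i|=\mu^+$ for all $i$. Choose $A_i\subseteq A^*\cap[\delta]_i$ of size $\mu_i$. The sequence $(A_i)$ lies in the ground model. A single condition $q$ in the generic filter belongs to $O_\alpha$ for all $\alpha\in\{\delta\}\cup\bigcup_iA_i$.

Return to the ground model, and use the filters $\mathcal F_{q(j)}$. Each of these rows $\alpha$ has colour $P(j)$ at every $j$ beyond some $j(\alpha)<\theta$. Shrink each $A_i$, preserving its size, so that $j(\alpha)$ is constant on it. Choose $n$ with $P^{-1}\{n\}$ unbounded, and apply Lemma 6.1. ∎

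**Proof of Theorem B.** Start with increasing measurable cardinals $\kappa_j$, for $j<\omega_1$, with supremum $\mu$. As is well known, we may also assume GCH. Put $\sigma_0=\aleph_2$, and $\sigma_j=(\sup_{i<j}\kappa_i)^+$ for $0<j\le\omega_1$. Force with the full-support iteration of Lévy collapses
$$\mathbb P_{j+1}=\mathbb P_j*\operatorname{Col}(\sigma_j,<\kappa_j)\qquad(j<\omega_1).$$

The forcing $\mathbb P_j$ has a dense subset of size at most $\sigma_j$. The remainder after stage $j$ is closed under decreasing sequences of length less than $\sigma_j$. In particular, no $\omega_1$-sequences are added.

By induction, $\mathbb P_j$ preserves $\sigma_j$ and GCH. At successor stages this is the usual analysis of the Lévy collapse. At a limit stage $j$, let $\rho=\sup_{i<j}\kappa_i$. Every sequence of ordinals of length less than $\rho$ is added at an earlier stage. So GCH holds below $\rho$, and $\sigma_j=\rho^+$ cannot acquire cofinality below the singular cardinal $\rho$. Thus $\sigma_j$ is preserved. Also $2^\rho=\rho^{\operatorname{cf}\rho}=\sigma_j$, since no $\omega_1$-sequences are added. Counting names gives GCH above $\rho$.

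In the final model each $\kappa_j$ is a cardinal with only countably many cardinals below it. Hence $\mu=\aleph_{\omega_1}$, and GCH holds.

It remains to verify $\dagger$. We use the familiar argument of Laver and of Galvin, Jech and Magidor [GJM]. By the Lévy–Solovay theorem, $\kappa_j$ is measurable after $\mathbb P_j$. Let $k$ be a normal ultrapower embedding in that model. Then
$$k(\operatorname{Col}(\sigma_j,<\kappa_j))\cong\operatorname{Col}(\sigma_j,<\kappa_j)\times Q,\qquad Q=\operatorname{Col}(\sigma_j,[\kappa_j,k(\kappa_j))).$$
After $\mathbb P_{j+1}$, the poset $Q$ is still closed under decreasing sequences of length less than $\sigma_j$. Forcing with it lifts $k$ to the extension by $\mathbb P_{j+1}$. In that extension, the filters
$$\mathcal F_q=\{X\subseteq\kappa_j:q\Vdash\kappa_j\in k(X)\}$$
witness $\dagger(\kappa_j,\sigma)$ for all infinite $\sigma<\sigma_j$. The rest of the iteration adds no $\kappa_j$-sequences, so they remain witnesses. Proposition 6.3 now applies with $\chi=\aleph_0$. ∎

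## Appendix: proof of Fact 2.1

This is Silver's construction, arranged as in Friedman and Koepke [FK].

List the $\in$-formulas, up to renaming of variables, as $\varphi_n(v_0,\dots,v_{k_n})$, where $v_1,\dots,v_{k_n}$ are the free variables other than $v_0$. Let $\varphi_0$ be $v_0=v_0$. Arrange that whenever $\exists v\,\psi$ is a subformula of $\varphi_n$, the formula $\psi$, with $v$ in the role of $v_0$, is listed before $\varphi_n$.

A *name of rank $\beta$* is a tuple $u=(\beta,n,u_1,\dots,u_{k_n})$, where the $u_i$ are names of smaller rank. Its value is
$$\|u\|=\{y\in L_\beta:L_\beta\models\varphi_n(y,\|u_1\|,\dots,\|u_{k_n}\|)\}.$$
The values of the names of rank below $\beta$ are exactly the elements of $L_\beta$. Order the names lexicographically, by recursion on rank, and identify them with the ordinals through this well-order. The machine has these functions:

* the projections $u\mapsto(\beta,0)$ and $u\mapsto u_i$;
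* the constructors $((\beta,0),u_1,\dots,u_{k_n})\mapsto(\beta,n,u_1,\dots,u_{k_n})$;
* the function $\mathrm{Sk}$, where $\mathrm{Sk}(u)$ is the least name of an element of $\|u\|$, if there is one.

**(M2).** A constructor's value is at least as large as each of its arguments. Only finitely many of the other functions, all unary, are defined at $\lambda$. Let $q_\lambda$ consist of their values at $\lambda$ that are below $\lambda$.

**(M1).** Let $X$ be $\lambda$-closed, and let $Y$ be the set of ranks of its members. Then $X$ consists exactly of the names below $\lambda$ built using only ranks from $Y$. The collapse $\beta\mapsto\bar\beta$ of $Y$ induces an order-preserving map $u\mapsto\bar u$ of $X$ onto an initial segment of the names. This map is an isomorphism for the projections and constructors.

For $\beta\in Y$, call a formula $\psi$ *preserved at $\beta$* if
$$L_\beta\models\psi(\|u_1\|,\dots)\iff L_{\bar\beta}\models\psi(\|\bar u_1\|,\dots)$$
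for all $u_i\in X$ of rank below $\beta$. We claim that $\varphi_n$ is preserved at $\beta$ provided $X$ contains all names $(\beta,m,\dots)$ built from $Y$ with $m<n$.

Induct on $\beta$. By the induction hypothesis, all formulas are preserved at each $\gamma\in Y\cap\beta$. Let $u,u'\in X$ have ranks below $\beta$, and let $\gamma$ be the larger rank. Both values are definable subsets of $L_\gamma$, with parameters named in $X$ below rank $\gamma$. So "$\|u\|\in\|u'\|$" and "$\|u\|=\|u'\|$" are first-order statements about $L_\gamma$, and the same formulas work for $\bar u,\bar u'$ over $L_{\bar\gamma}$. Thus atomic formulas are preserved at $\beta$.

Now induct on the subformulas of $\varphi_n$. Connectives are immediate. For an existential quantifier, $\mathrm{Sk}$ supplies a witness in $X$ in one direction. In the other direction, every element of $L_{\bar\beta}$ is $\|\bar u\|$ for some $u\in X$ of rank below $\beta$. This proves the claim.

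The claim applies to the formula of any $u\in X$. Hence $\mathrm{Sk}(\bar u)$ is defined exactly when $\mathrm{Sk}(u)$ is, and then it equals $\overline{\mathrm{Sk}(u)}$.

**(M3).** Regard $F$ as a function on names. Take any regular uncountable $\beta$ with $F\in L_\beta$, and a name $u$ for $F$ of rank below $\beta$. Put $\lambda=(\beta+1,0)$ and $p=\{u,(\beta,0)\}$.

Let $X\supseteq p$ be $\lambda$-closed, and let $N$ be the set of values of its names of rank below $\beta$. By the Tarski–Vaught test, $N\prec L_\beta$. For $\gamma<\beta$, the least name of $L_\gamma$ is $(\gamma,0)$, so
$$(\gamma,0)\in X\iff L_\gamma\in N\iff\gamma\in N.$$
Names are finite nested tuples of ordinals. Therefore $X$ and $N$ contain the same names of rank below $\beta$. Since $F\in N$, the set $X$ is closed under $F$.

Finally, add the successor function to the machine. The enumeration of a set closed under successor below $\lambda$ respects that function, so (M1) persists. Properties (M2) and (M3) are unaffected. ∎
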